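\documentclass{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
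\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hpar}{H^1_{\mathrm{par}}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\renewcommand{\phi}{\varphi}

\title{Deformation types of Shafarevich--Tate twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sacc\`a's conjecture predicts that twisting a Lagrangian fibration on a hyperk\"ahler manifold does not change its deformation type. In dimension $2n$ we prove this for all twists whose order has no prime factor $p\le 11n+16$, with no assumption on the singular fibers or on the deformation type. It suffices that the generic fibers be torsors under the same abelian variety, and in this generality some small primes must be excluded. We also show that a twist of any finite order preserves the rational cohomology ring with its Hodge structure, as well as the rational homotopy type.
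\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions}

\begin{definition}
A {\em hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $X$ such that $H^0(\Omega^2_X)$ is spanned by a symplectic form $\sigma$. We write $\dim X=2n$ and assume $n\ge 2$. A {\em Lagrangian fibration} on $X$ is a surjective morphism $\pi\colon X\to B=\PP^n$ with connected fibers whose general fiber is Lagrangian.
\end{definition}

Taking the base to be $\PP^n$ loses no generality. This is due to Hwang for smooth bases \cite{Hwang} and was recently established for all normal bases \cite{OpenAI}; see also \cite{Kim,Liu}.

\begin{definition}
Let $\fa=\pi_*T_{X/B}$ be the sheaf on $B$ of holomorphic vector fields tangent to the fibers. Their time-one flows form a sheaf of abelian groups $\cA$, and we define $\Gamma$ by the exact sequence
\[
0\to\Gamma\to\fa\xrightarrow{\exp}\cA\to 0.
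\]
The {\em Shafarevich--Tate group} of $\pi$ is $\Sha=H^1(B,\cA)$. We write $\Sha^0$ for the image of $H^1(B,\fa)$, and $\Sha'$ for the group of classes having finite order in $\Sha/\Sha^0$.
\end{definition}

Given a cocycle $(\phi_{ij})$ on an open cover $\{U_i\}$ representing $\phi\in\Sha$, one can reglue the manifolds $\pi^{-1}(U_i)$ along the maps $\phi_{ij}$. The result $X^\phi\to B$ is the {\em Shafarevich--Tate twist} of $X$ by $\phi$ \cite{Markman,AR}. There is also a coarser notion, which only involves the generic fiber.

\begin{definition}
Let $X$ be projective and put $K=\CC(B)$. The generic fiber $X_K$ is a torsor under an abelian variety $A$ over $K$, so it has a class $[X_K]$ in the torsion group $H^1(K,A)$. For a prime divisor $v\subset B$ let $K_v$ be the fraction field of the strict henselization of $\cO_{B,v}$. Put
\[
\Sha(A)=\ker\Big(H^1(K,A)\to\prod_vH^1(K_v,A)\Big).
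\]
\end{definition}

\subsection{Statement of the results}

A twist of a hyperk\"ahler manifold is again holomorphic symplectic, so one may hope to find new deformation types by twisting. The following conjecture says that this is impossible. Sacc\`a posed it for the compactified Albanese fibration of a fibration with integral fibers \cite{Sacca}, and the general form is \cite[Conjecture 1]{Bai}.

\begin{conjecture}
Projective hyperk\"ahler manifolds related by a Shafarevich--Tate twist are deformation equivalent.
\end{conjecture}

Twists by classes in $\Sha^0$ are deformations, so the conjecture is about the other components of $\Sha$. Bai proved it when both fibrations admit $C^\infty$-sections \cite{Bai}. Our main result needs no hypothesis on the fibration.

\begin{theor}[\ref{proof A}]\label{thm A}
Let $\pi\colon X\to B$ be a Lagrangian fibration on a hyperk\"ahler manifold of dimension $2n$. Let $N$ be a positive integer with no prime factor $p\le 11n+16$.
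\begin{enumerate}
\item If $\phi\in\Sha$ and $N\phi\in\Sha^0$, then $X^\phi$ is deformation equivalent to $X$.
\item Assume that $X$ is projective. Let $X'\to B$ be a Lagrangian fibration on another projective hyperk\"ahler manifold, whose generic fiber is a torsor under the same abelian variety $A$. If $N([X'_K]-[X_K])=0$, then $X'$ is deformation equivalent to $X$.
\end{enumerate}
\end{theor}

This falls short of the full conjecture, since we do not prove deformation equivalence when the order has small prime factors. In part (2) a restriction of this kind cannot be avoided: the statement is false for $n=5$ and $N=4$ (Remark \ref{rem OG10}).

\subsubsection{} Theorem \ref{thm A} follows from a description of $\Sha(A)$. The role of this group in boundedness questions is studied in \cite[Section 5]{EFGMS}. Here we control it by an explicit function of the dimension, independent of the polarization type.

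\begin{theor}[\ref{proof B}]\label{thm B}
Let $\pi\colon X\to B$ be a Lagrangian fibration on a projective hyperk\"ahler manifold of dimension $2n$, and let $D$ be the maximal divisible subgroup of $\Sha(A)$.
\begin{enumerate}
\item For every $c\in D$ there is a torsion class $\psi\in\Sha^0$ such that the generic fiber of $X^\psi$ is a torsor of class $[X_K]+c$.
\item The group $\Sha(A)/D$ is finite. It is killed by the order of a finite subgroup $W\subset GL_r(\Z)$ with $r\le 11n+15$.
\end{enumerate}
\end{theor}

\subsubsection{} For twists of arbitrary finite order we prove the rational version of the conjecture. Sacc\`a \cite{Sacca} in the case of integral fibers, and Bai \cite{Bai} in general, showed that projective twists have isomorphic rational Hodge structures. For torsion twists Bai showed that the isomorphism can be chosen to respect the Hodge--Riemann pairing. We show that it can be chosen to respect all cup products.

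\begin{theor}[\ref{proof C}]\label{thm C}
Let $\pi\colon X\to B$ be a Lagrangian fibration on a hyperk\"ahler manifold of dimension $2n$.
\begin{enumerate}
\item If $\phi\in\Sha$ and $N\phi=0$ for some $N\ge1$, then there is an isomorphism of graded rings
\[
H^*(X,\Z[1/N])\simeq H^*(X^\phi,\Z[1/N])
\]
which preserves the Hodge decompositions.
\item For every $\phi\in\Sha'$ the manifolds $X$ and $X^\phi$ become homotopy equivalent after inverting the primes $p\le 11n+16$.
\end{enumerate}
\end{theor}

\subsubsection{Outline of the paper.} Section \ref{sec prelim} collects the results that we quote and expresses $\Sha(A)$ through the monodromy of $\pi$. In Section \ref{sec line} we restrict to a general line $\ell\subset B$, where the relevant cohomology group becomes divisible. The preimage of $\ell$ has only one holomorphic $2$-form, and this forces the monodromy of that group to be finite as $\ell$ moves. This monodromy group is $W$. In Section \ref{sec count} we bound $r$ by counting singular fibers over $\ell$ with the help of theta constants. Theorems \ref{thm A} and \ref{thm B} are proved in Section \ref{sec def}, and Theorem \ref{thm C} in Section \ref{sec top}.

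\section{Preliminaries}\label{sec prelim}

Until the end of Section \ref{sec count} the manifold $X$ is projective, except in Theorem \ref{thm twists} and the paragraph after it. We fix an ample class $h$ and a K\"ahler form $\omega$ representing it.

\subsection{Lagrangian fibrations}

\begin{theorem}[{\cite{Mat00,Mat05}; see also \cite[Subsection 2.1]{Aba}}]\label{thm mat}
The morphism $\pi$ is flat, and $\sigma$ vanishes on a resolution of every component of every fiber. There are isomorphisms $R^i\pi_*\cO_X\simeq\Omega^i_B$. Contraction with $\omega$ defines an isomorphism $f_\omega\colon\fa\to R^1\pi_*\cO_X$.
\end{theorem}

The next statement follows from the absence of multiple fibers in codimension one, proved independently in \cite{KOS} and \cite{KV26}. Both parts are recorded in the introduction of \cite{KOS}, and the second also uses \cite{KV19}.

\begin{theorem}\label{thm kos}
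\begin{enumerate}
\item There is a closed algebraic subset $Z\subset B$ of codimension at least two such that every fiber over $B\setminus Z$ contains a point at which $\pi$ is smooth.
\item The class $\pi^*c_1(\cO_B(1))$ is primitive in $H^2(X,\Z)$.
\end{enumerate}
\end{theorem}

\subsubsection{Monodromy.} Choose a reduced hypersurface $\Delta\subset B$ containing the critical values of $\pi$. Put $B^\circ=B\setminus\Delta$ and $X^\circ=\pi^{-1}(B^\circ)$. Then $X^\circ$ is a torsor under an abelian scheme over $B^\circ$, which we also denote by $A$. The sheaf $\Gamma|_{B^\circ}$ is a local system. Its stalk at a base point $b_0$ is $\Lambda=H_1(X_{b_0},\Z)$, and we set $V=\Lambda\otimes\Q$. We use the same letters for $\pi_1(B^\circ)$-modules and the corresponding local systems. Thus $V/\Lambda=A_{\mathrm{tors}}$. A {\em meridian} is a small loop around a smooth point of $\Delta$, joined to $b_0$ by a path.

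\subsubsection{}\label{mu} Write $\Gamma_\Q=\Gamma\otimes\Q\subset\fa$. Let $\mu$ be the composite of $R^1\pi_*\Q\to R^1\pi_*\cO_X$ with $f_\omega^{-1}$. Over $B^\circ$ it is inverse to the isomorphism $V\to R^1\pi_*\Q$ given by contraction with $h$. So for some integer $e>0$ the map $e\mu$ sends $R^1\pi_*\Z$ into $\Gamma$ over $B^\circ$. An automorphism which is the identity on a dense set is the identity, so this remains true over $B$. We obtain a map of sheaves
\[
\mu\colon R^1\pi_*\Q\to\Gamma_\Q .
\]
Over $B^\circ$ we use it to identify $R^1\pi_*\Q$ with $V$.

\subsection{Twists and torsors}

\begin{theorem}[Abasheva \cite{Aba}, extending \cite{AR}]\label{thm twists}
Let $X\to B$ be a Lagrangian fibration on a hyperk\"ahler manifold, not necessarily projective.
\begin{enumerate}
\item The twists $X^\psi$ with $\psi\in\Sha^0$ are the fibers of a smooth proper family over $H^1(B,\fa)\simeq\CC$. Some of them are projective.
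\item For $\phi\in\Sha'$ the twist $X^\phi$ is K\"ahler and holomorphic symplectic, with $h^{2,0}=1$ and $b_1=0$.
\item If $X$ is projective and $\phi$ is torsion, then $X^\phi$ is projective.
\end{enumerate}
\end{theorem}

A manifold as in (2) is simply connected \cite{Schwald}, hence hyperk\"ahler. It has the same sheaves $\fa,\cA,\Gamma$ as $X$, and $(X^\phi)^\psi=X^{\phi+\psi}$. Applying (1) to $X^\phi$, we see that the deformation type of $X^\phi$ depends only on the image of $\phi$ in $\Sha'/\Sha^0$.

\subsubsection{} The torsion subsheaf of $\cA$ is $\Gamma_\Q/\Gamma$. The sheaf $\cA$ is divisible, so a class in $\Sha$ killed by $N$ lifts to $H^1(B,\cA[N])$. Finite coverings of $B^\circ$ are algebraic, which gives a homomorphism
\[
\Theta\colon H^1(B^\circ,V/\Lambda)\to H^1(K,A).
\]
For $\xi\in H^1(B,\Gamma_\Q/\Gamma)$ we write $\Theta(\xi)$ for $\Theta(\xi|_{B^\circ})$. Our sign convention is that a torsor with local sections $s_i$ has cocycle $s_i-s_j$.

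\begin{lemma}\label{lem generic fiber}
Let $\phi\in\Sha$ be the image of $\xi\in H^1(B,\Gamma_\Q/\Gamma)$. Then $X^\phi$ is projective, and its generic fiber is an $A$-torsor of class $[X_K]+\Theta(\xi)$.
\end{lemma}
\begin{proof}
Since $B$ is compact, $\xi$ is represented by a cocycle $(\xi_{ij})$ with values in $\cA[N]$ for some $N$. Hence $X^\phi$ is projective by Theorem \ref{thm twists}. Let $\Sigma\to B^\circ$ be the $A[N]$-torsor having sections $s_i$ over $U_i\cap B^\circ$ with $s_i-s_j=\xi_{ij}$. The maps $(x,s)\mapsto x+(s-s_i)$ glue to a holomorphic map
\[
m\colon X^\circ\times_{B^\circ}\Sigma\to X^\phi .
\]
It identifies $X^\phi|_{B^\circ}$ with the quotient of the source by $A[N]$, which is an algebraic torsor of class $[X_K]+\Theta(\xi)$. It remains to check that $m$ is algebraic.

Let $\overline\Sigma$ be the normalization of $B$ in $\Sigma$. The algebraic set
\[
R=\{(x,s,y)\in X^\circ\times_{B^\circ}\Sigma\times_{B^\circ}X^\circ\mid N(y-x)=0\}
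\]
is finite and \'etale over $X^\circ\times_{B^\circ}\Sigma$. Let $\overline R$ be its closure in $X\times_B\overline\Sigma\times_BX$. Over $U_i\cap B^\circ$ the graph of $m$ is open and closed in $R$. So over $U_i$ its closure is a union of irreducible components of $\overline R|_{U_i}$. Thus the closure of the graph in $X\times\overline\Sigma\times X^\phi$ is analytic, and it is algebraic by Chow's theorem.
\end{proof}

\begin{definition}
Let $\Xi\subset H^1(B^\circ,V/\Lambda)$ be the group of classes which restrict to zero on every meridian.
\end{definition}

\begin{lemma}\label{lem Xi}
We have $\Theta(\Xi)=\Sha(A)$.
\end{lemma}
\begin{proof}
The absolute Galois group $G_v$ of $K_v$ is $\widehat\Z$. Its image in the \'etale fundamental group of $B^\circ$ is trivial if $v\not\subset\Delta$. If $v\subset\Delta$, a topological generator maps to a conjugate of a meridian of $v$. This gives $\Theta(\Xi)\subset\Sha(A)$.

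Conversely, lift $c\in\Sha(A)$ to $\xi\in H^1(K,A_{\mathrm{tors}})$. The kernel of $H^1(K_v,A_{\mathrm{tors}})\to H^1(K_v,A)$ is $A(K_v)\otimes\Q/\Z$. It vanishes, because the identity component of the N\'eron model gives a divisible subgroup of finite index in $A(K_v)$. Hence $\xi$ is trivial on every $G_v$. For $v\not\subset\Delta$ the group $G_v$ acts trivially on $A_{\mathrm{tors}}$, so a cocycle representing $\xi$ vanishes on $G_v$ and on its conjugates. By purity of the branch locus, $\xi$ comes from $H^1(B^\circ,V/\Lambda)$. The conditions at $v\subset\Delta$ say that it lies in $\Xi$.
\end{proof}

\section{Restriction to a line}\label{sec line}

Let $U$ be the set of lines $\ell\subset B$ which meet $\Delta$ transversally at smooth points and to which $\pi$ is transversal. By Bertini's theorem it is a dense Zariski open subset of the Grassmannian. For $\ell\in U$ the preimage $X_\ell=\pi^{-1}(\ell)$ is a connected projective manifold of dimension $n+1$. Write $\pi_\ell\colon X_\ell\to\ell$ for the projection and $\ell^\circ=\ell\setminus\Delta$. By Theorem \ref{thm mat} and base change,
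\begin{equation}\label{eq line}
R^i\pi_{\ell*}\cO_{X_\ell}\simeq\Omega^i_B|_\ell,\qquad \Omega^1_B|_\ell\simeq\cO(-2)\oplus\cO(-1)^{n-1}.
\end{equation}

\subsection{Parabolic cohomology}

Fix $\ell\in U$ and take $b_0\in\ell^\circ$. The group $\pi_1(\ell^\circ)$ is generated by meridians $\gamma_1,\dots,\gamma_d$, subject only to $\gamma_1\cdots\gamma_d=1$. It surjects onto $\pi_1(B^\circ)$ by the Zariski--Lefschetz theorem. Let $T_i$ be the action of $\gamma_i$ on $V$, and put
\[
V_i=(T_i-1)V,\qquad\Lambda_i=\Lambda\cap V_i .
\]

\begin{lemma}\label{lem generate}
We have $\Lambda_1+\dots+\Lambda_d=\Lambda$.
\end{lemma}
\begin{proof}
{\bf Step 1.} Let $B'$ be the complement of $Z\cup\operatorname{Sing}\Delta$, with $Z$ as in Theorem \ref{thm kos}, and let $X'=\pi^{-1}(B')$. We have removed subsets of codimension at least two from $B$ and $X$, so their cohomology in degrees at most two is unchanged. For a prime $p$ consider the exact sequence
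\[
H^1(X',\Z/p)\to H^0(B',R^1\pi_*\Z/p)\to H^2(B',\Z/p)\to H^2(X',\Z/p).
\]
The first group is zero, and the last map is injective by Theorem \ref{thm kos}(2). Therefore $H^0(B',R^1\pi_*\Z/p)=0$.

\medskip
{\bf Step 2.} If the lemma fails, then for some $p$ there is a nonzero homomorphism $\chi\colon\Lambda\to\Z/p$ vanishing on every $\Lambda_i$. It is invariant under all $T_i$, so it is a section of $R^1\pi_*\Z/p$ over $B^\circ$. Every meridian is conjugate to some $\gamma_i$. Hence $\chi$ vanishes on $\Lambda\cap(T-1)V$ whenever $T$ is the monodromy of a meridian. We will extend $\chi$ to $B'$, which contradicts Step 1.

Let $\mathbb D$ be a small polydisk around a point of $\Delta\cap B'$, with local monodromy $T$, and let $X_{\mathbb D}=\pi^{-1}(\mathbb D)$. The map $\pi$ has a section over $\mathbb D$. The fundamental group of $\pi^{-1}(\mathbb D\setminus\Delta)$ is generated by $\Lambda$ and a loop in this section. It surjects onto $\pi_1(X_{\mathbb D})$, where the loop becomes trivial. So $\Lambda\to H_1(X_{\mathbb D},\Z)$ is surjective. In particular an extension of $\chi$ over $\mathbb D$ is unique if it exists, and local extensions glue.

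The quotient of $\Lambda$ by $\Lambda\cap(T-1)V$ is free, so $\chi$ lifts to a $T$-invariant homomorphism $\tilde\chi\colon\Lambda\to\Z$. By the local invariant cycle theorem \cite[6.2.9]{BBD}, $\tilde\chi$ is the restriction of a class in $H^1(X_{\mathbb D},\Q)$. This class is integral, by the surjectivity just proved. Its reduction modulo $p$ extends $\chi$.
\end{proof}

\begin{definition}
For a local system $F$ on $\ell^\circ$, let $\Hpar(\ell^\circ,F)\subset H^1(\ell^\circ,F)$ be the group of classes restricting to zero on each $\gamma_i$. Put $P=\Hpar(\ell^\circ,V)$. Let $M\subset P$ be the lattice of those classes which lie in the image of $H^1(\ell^\circ,\Lambda)$.
\end{definition}

Equivalently, $P=H^1(\ell,j_*V)$, where $j\colon\ell^\circ\to\ell$ is the inclusion.

\begin{proposition}\label{prop divisible}
The natural map $P/M\to\Hpar(\ell^\circ,V/\Lambda)$ is an isomorphism. Moreover,
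\[
\dim P=\sum_{i=1}^d\rk(T_i-1)-4n .
\]
\end{proposition}
\begin{proof}
A cocycle on $\pi_1(\ell^\circ)$ is given by its values $x_i$ on the $\gamma_i$. They are subject to the single relation $\partial(x)=0$, where
\[
\partial(x)=\sum_iT_1\cdots T_{i-1}x_i .
\]
For $y\in\Lambda$ we have $T_1\cdots T_{i-1}y-y\in\Lambda_1+\dots+\Lambda_{i-1}$. By induction $\partial(\bigoplus\Lambda_i)=\sum\Lambda_i$, and this equals $\Lambda$ by Lemma \ref{lem generate}.

The values of a parabolic cocycle with coefficients in $V/\Lambda$ lie in $(T_i-1)(V/\Lambda)$, so they lift to elements $x_i\in V_i$. Then $\partial(x)\in\Lambda$. After changing each $x_i$ by a suitable element of $\Lambda_i$ we get $\partial(x)=0$. Hence $P\to\Hpar(\ell^\circ,V/\Lambda)$ is surjective. Its kernel is $M$ by definition.

The map $\partial\colon\bigoplus V_i\to V$ is surjective, so the parabolic cocycles with values in $V$ form a space of dimension $\sum\dim V_i-2n$. The representation $V$ has no coinvariants and is self-dual, so it has no invariants. Thus the coboundaries form a space of dimension $2n$.
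\end{proof}

\subsection{Moving the line}

The punctured lines $\ell^\circ$ form a topological fiber bundle over $U$. Therefore $M$, $P$ and $\Hpar(\ell^\circ,V/\Lambda)$ are stalks of local systems on $U$. The isomorphism of Proposition \ref{prop divisible} is $\pi_1(U)$-equivariant, and classes restricted from $B^\circ$ are $\pi_1(U)$-invariant.

\begin{definition}
Let $W\subset GL(M)$ be the image of $\pi_1(U)$. Let $H\subset H^2(X,\Q)$ be the kernel of restriction to a smooth fiber. The Leray spectral sequence of $X^\circ\to B^\circ$ and the identification of \ref{mu} give a map
\[
\kappa\colon H\to H^1(B^\circ,V).
\]
\end{definition}

\begin{proposition}\label{prop finite}
The group $W$ is finite. Every element of $P^W$ has the form $\kappa(\alpha)|_{\ell^\circ}$ with $\alpha\in H$.
\end{proposition}
\begin{proof}
{\bf Step 1.} We first apply the classical Noether--Lefschetz argument to $H^2(X_\ell,\Q)$. By (\ref{eq line}),
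\[
h^2(\cO_{X_\ell})=h^1(\Omega^1_B|_\ell)+h^0(\Omega^2_B|_\ell)=1 .
\]
The form $\sigma$ does not vanish on $X_\ell$, because $\dim X_\ell>n$. So the image $I$ of $H^2(X,\Q)$ in $H^2(X_\ell,\Q)$ is a Hodge substructure containing $h$, and $I_\CC$ contains $H^{2,0}(X_\ell)$. The pairing $\int_{X_\ell}xyh^{n-1}$ is nondegenerate on $I$, and $I^\perp$ consists of primitive classes of type $(1,1)$. By the Hodge--Riemann relations the pairing is definite on $I^\perp$. The group $\pi_1(U)$ fixes $I$ pointwise and preserves both the pairing and a lattice. Hence it acts on $H^2(X_\ell,\Q)$ through a finite group.

\medskip
{\bf Step 2.} The invariants of this action are exactly $I$. Indeed, the incidence variety $\{(x,\ell)\mid\pi(x)\in\ell\}$ is a smooth projective compactification of the total space of the family $\{X_\ell\}_{\ell\in U}$. It is a $\PP^{n-1}$-bundle over $X$. So its second cohomology is spanned by $H^2(X,\Q)$ and the Pl\"ucker class, and the latter vanishes on $X_\ell$. Now apply the global invariant cycle theorem \cite[4.1.1]{Del2}.

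\medskip
{\bf Step 3.} Let $H_\ell\subset H^2(X_\ell,\Q)$ be the kernel of restriction to a smooth fiber. The Leray spectral sequence over $\ell^\circ$ gives a $\pi_1(U)$-equivariant map $\kappa_\ell\colon H_\ell\to H^1(\ell^\circ,V)$, compatible with $\kappa$. We claim that its image contains $P$. Since $\ell$ has real dimension two, the term $H^1(\ell,R^1\pi_{\ell*}\Q)$ of the Leray spectral sequence of $\pi_\ell$ survives to $E_\infty$. It surjects onto $H^1(\ell,j_*V)=P$, because the kernel and cokernel of $R^1\pi_{\ell*}\Q\to j_*V$ have finite support. This proves the claim.

Thus $P$ is a subquotient of $H^2(X_\ell,\Q)$, and $W$ is finite by Step 1. By averaging, an element of $P^W$ is the image of an invariant element of $H_\ell$. By Step 2 the latter is the restriction of some $\alpha\in H^2(X,\Q)$, and $\alpha$ lies in $H$.
\end{proof}

\section{Counting singular fibers}\label{sec count}

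This section is devoted to the following estimate.

\begin{theorem}\label{thm count}
We have $\sum_i\rk(T_i-1)\le 15(n+1)$. Consequently $\rk M\le 11n+15$.
\end{theorem}

\subsection{Local monodromy}

The next lemma is implicit in the description of general singular fibers by Hwang and Oguiso \cite{HO}. We give a direct proof.

\begin{lemma}\label{lem local}
For each $i$ one of the following holds.
\begin{enumerate}
\item $T_i$ is unipotent and $\rk(T_i-1)\le1$.
\item $\rk(T_i-1)=2$, and the eigenvalues of $T_i$ other than $1$ are $\zeta,\zeta^{-1}$, where $\zeta$ has order $2$, $3$, $4$ or $6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the reduced fiber over the $i$-th point of $\ell\cap\Delta$. Choose local equations $z_1,\dots,z_{n-1}$ of $\ell$ at this point. By transversality the forms $\pi^*dz_k$ are independent at every point of $F$. The vector fields dual to them under $\sigma$ are vertical, commute with each other, and are pointwise independent along $F$.

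Let $G\subset\operatorname{Aut}^0(F)$ be the Zariski closure of the group generated by their flows. It is connected and commutative. So a closed orbit $O\subset F$ is an abelian variety, and $\dim O\ge n-1$. Let $a\colon G\times F\to F$ be the action. For $\gamma\in H_1(G,\Q)$ the slant product $a^*h/\gamma$ lies in $H^1(F,\Q)$. Its restriction to $O$ is the contraction of $h|_O$ with the image of $\gamma$ in $H_1(O,\Q)$. The map $H_1(G,\Q)\to H_1(O,\Q)$ is surjective and $h|_O$ is nondegenerate. Hence $H^1(F,\Q)\to H^1(O,\Q)$ is surjective, and the weight one part of $H^1(F,\Q)$ has dimension at least $2n-2$.

By the exponential sequence, $R^1\pi_{\ell*}\Z$ embeds in the locally free sheaf $R^1\pi_{\ell*}\cO_{X_\ell}$. So the specialization map from $H^1(F,\Q)$ to the limit mixed Hodge structure is injective. Its image is fixed by the monodromy, whence $\rk(T_i-1)\le2$. If $T_i$ is unipotent, the weight one part of the limit has dimension $2n-2\rk(T_i-1)$, and we are in case (1). Otherwise, as $T_i$ is symplectic, exactly two of its eigenvalues differ from $1$. They are mutually inverse roots of unity whose sum is an integer, and we are in case (2).
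\end{proof}

\subsection{Theta constants}

For a positive semidefinite integral symmetric $g\times g$ matrix $Q$ put
\[
m_Q(a)=\min_{m\in\Z^g}\,(a+m)^tQ(a+m),\qquad\varrho(Q)=\int_{\R^g/\Z^g}m_Q(a)\,da .
\]
The following lemma is a function field analogue of the lower bound for the Faltings height in terms of tropical moments due to de Jong and Shokrieh \cite{dJS}.

\begin{lemma}\label{lem theta}
Let $C$ be a smooth projective curve and $S\subset C$ a finite set. Consider a principally polarized abelian scheme of relative dimension $g$ over $C\setminus S$ with unipotent local monodromy. Write the monodromy at $x\in S$, in a suitable symplectic basis, as $\left(\begin{smallmatrix}1&Q_x\\0&1\end{smallmatrix}\right)$ with $Q_x\ge0$. Let $E$ be the canonical extension of the Hodge bundle to $C$. Then
\[
\deg E\ge\sum_{x\in S}\varrho(Q_x).
\]
\end{lemma}
\begin{proof}
{\bf Step 1.} Fix an even integer $k>0$ and put $\mathcal C_k=(k^{-1}\Z/\Z)^{2g}$. Consider the theta constants
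\[
\theta_{a,b}(\tau)=\sum_{m\in\Z^g}\exp\big(\pi i\,(a+m)^t\tau(a+m)+2\pi i\,(a+m)^tb\big).
\]
By the theta transformation formula \cite[Chapter V]{Igusa} there is an integer $s>0$ with the following properties. The functions $\theta_{a,b}^{2s}$ are well defined for $(a,b)\in\mathcal C_k$. They are modular forms of weight $s$ for a congruence subgroup. The group $Sp_{2g}(\Z)$ permutes them through permutations of $\mathcal C_k$. Choose a connected finite cover $C_k\to C$, unramified outside $S$, on which the monodromy lies in this congruence subgroup. Then the $\theta_{a,b}^{2s}$ define sections of the pullback of $(\det E)^s$ away from $S$.

Let $y\in C_k$ lie over $x\in S$ with ramification index $e_y$, and let $t$ be a coordinate at $y$. In the symplectic basis chosen at $x$, the period matrix is
\[
\tau(t)=\frac{\log t}{2\pi i}\,e_yQ_x+\tau_1(t),
\]
with $\tau_1$ holomorphic at $t=0$. The corresponding normalized differentials are a frame of the canonical extension. Passing to this basis replaces $(a,b)$ by $(a_y,b_y)$, where $(a,b)\mapsto(a_y,b_y)$ is a permutation of $\mathcal C_k$. The series shows that our section vanishes at $y$ to order at least $se_ym_{Q_x}(a_y)$. Therefore, if the section is not identically zero,
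\begin{equation}\label{eq theta}
\deg(C_k/C)\,\deg E\ \ge\ \sum_{x\in S}\ \sum_{y\mapsto x}e_y\,m_{Q_x}(a_y).
\end{equation}

{\bf Step 2.} Let $\tau_0$ be the period matrix of a fixed fiber. The set of $(a,b)\in(\R/\Z)^{2g}$ with $\theta_{a,b}(\tau_0)=0$ is a theta divisor of that fiber, so it is closed and has measure zero. Hence (\ref{eq theta}) holds for a proportion of $\mathcal C_k$ which tends to $1$ as $k\to\infty$. The function $m_{Q_x}$ is continuous. So the average of $m_{Q_x}(a_y)$ over these $(a,b)$ tends to $\varrho(Q_x)$, uniformly in $y$. Since $\sum_{y\mapsto x}e_y=\deg(C_k/C)$, the lemma follows by averaging (\ref{eq theta}) and letting $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem ball}
If $Q$ has rank $8$, then $\varrho(Q)>8/15$.
\end{lemma}
\begin{proof}
After dividing by the kernel, $Q$ defines a Euclidean lattice of rank $8$. Its covolume is at least $1$, because $Q$ is integral. The number $\varrho(Q)$ is the mean of $|y|^2$ over the Voronoi cell. This is at least the mean of $|y|^2$ over the ball of volume $1$ centered at the origin. The unit ball of $\R^8$ has volume $\pi^4/24$, so
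\[
\varrho(Q)\ge\frac{8}{10}\Big(\frac{24}{\pi^4}\Big)^{1/4}=0.563\ldots>\frac8{15}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{thm count}.}
\begin{proof}
Let $d_1$ be the number of indices with $T_i\ne1$ unipotent, and $d_2$ the number with $T_i$ not unipotent. By Lemma \ref{lem local}, $\sum\rk(T_i-1)=d_1+2d_2$. Choose a Galois cover $\rho\colon C\to\ell$, unramified over $\ell^\circ$, which makes all local monodromies unipotent. Let $E$ be the canonical extension of the Hodge bundle of $\rho^*A$, and put $\lambda=\deg E/\deg\rho$.

\medskip
{\bf Step 1.} We show that $\lambda\ge d_1/15$. By Zarhin's trick \cite{Zarhin}, the abelian scheme $(A\times A^\vee)^4$ over $\ell^\circ$ has a principal polarization. It is isogenous to $A^8$, so its extended Hodge bundle on $C$ has degree $8\deg E$. At each of the $d_1$ points of $\ell$ with nontrivial unipotent monodromy, its monodromy is given by an integral matrix $Q$ of rank $8$. At a point of $C$ above it with ramification index $\nu$, the matrix is $\nu Q$, and $\varrho(\nu Q)=\nu\varrho(Q)$. The remaining points contribute nonnegative terms in Lemma \ref{lem theta}. Together with Lemma \ref{lem ball} this gives $8\deg E\ge\frac8{15}d_1\deg\rho$.

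\medskip
{\bf Step 2.} We show that $n+1\ge\lambda+d_2/6$. By \cite[Theorem 2.6]{Kollar}, the sheaf $R^1\pi_{\ell*}\cO_{X_\ell}$ is the piece $\operatorname{Gr}^0_F$ of the lower canonical extension. In other words, it is the Galois invariant part of $\rho_*E^\vee$, where we identify $\operatorname{Gr}^0_F$ on $C$ with $E^\vee$ using the polarization. It has degree $-(n+1)$ by (\ref{eq line}).

Take a point of $C$ above the $i$-th puncture, with ramification index $\nu$. Choose a coordinate $t$ and a frame $u_1,\dots,u_n$ of $E^\vee$ consisting of eigenvectors of the inertia group. The invariant sections are generated by the $t^{a_k}u_k$, for some $0\le a_k<\nu$. Put $c_i=\sum_ka_k/\nu$. Comparing degrees, we get
\[
n+1=\lambda+\sum_ic_i .
\]
The eigenvalues of $T_i$ are the $n$ roots of unity with arguments $2\pi a_k/\nu$, together with their inverses. So in case (2) of Lemma \ref{lem local} we have $c_i\ge1/6$. This proves the claim.

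\medskip
Combining the two steps, $n+1\ge d_1/15+d_2/6\ge(d_1+2d_2)/15$. The bound on $\rk M$ now follows from Proposition \ref{prop divisible}.
\end{proof}

\section{Deformation equivalence}\label{sec def}

\subsection{The divisible subgroup}

Let $X$ be projective. Define $D$ to be the image of the composite
\[
H^1(B,\Gamma_\Q)\to H^1(B,\Gamma_\Q/\Gamma)\xrightarrow{\Theta}H^1(K,A).
\]
This group is divisible. A class in $H^1(B,\Gamma_\Q/\Gamma)$ vanishes near each point of $B$, so its restriction to $B^\circ$ lies in $\Xi$. Hence $D\subset\Sha(A)$ by Lemma \ref{lem Xi}. We will see that $D$ has finite index in $\Sha(A)$, so it is the group appearing in Theorem \ref{thm B}. For $\alpha\in H$ let $\bar\kappa(\alpha)$ be the image of $\kappa(\alpha)$ in $H^1(B^\circ,V/\Lambda)$.

\begin{lemma}\label{lem kappa}
For every $\alpha\in H$ we have $\Theta(\bar\kappa(\alpha))\in D$.
\end{lemma}
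\begin{proof}
Write $H^2(X,\Q)=T_\Q\oplus NS_\Q$, where $T_\Q$ is the smallest Hodge substructure whose complexification contains $\sigma$. For any $b\in B$ the kernel of restriction to the fiber $X_b$ equals the kernel of the pullback to a resolution of $X_b$ \cite[8.2.7]{Del3}. By Theorem \ref{thm mat} this kernel contains $T_\Q$. In particular $H=T_\Q\oplus(NS_\Q\cap H)$, and we may treat the two summands separately.

A class $\alpha\in T_\Q$ vanishes on all fibers, so it defines an element of $H^1(B,R^1\pi_*\Q)$. Applying $\mu$, we get an element of $H^1(B,\Gamma_\Q)$ which extends $\kappa(\alpha)$. Thus $\Theta(\bar\kappa(\alpha))\in D$.

Now let $\alpha=c_1(L)/k\in H$ for a line bundle $L$. Then $L$ defines an algebraic section $s$ of $A^\vee=\operatorname{Pic}^0(X^\circ/B^\circ)$. The cohomology class of $s$ in $H^1(B^\circ,R^1\pi_*\Z)$ is, up to sign, the Leray component of $c_1(L)$ \cite[Section 8.2]{Voisin}. Let $s'$ be the image of $s$ under the isogeny $A^\vee\to A$ induced by the map $e\mu$ of \ref{mu}. Up to sign, $\bar\kappa(\alpha)$ is the class of the $A[ek]$-torsor $\{a\in A\mid ek\cdot a=s'\}$. This is a Kummer class, so it vanishes in $H^1(K,A)$.
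\end{proof}

\subsubsection{Proof of Theorem \ref{thm B}.}\label{proof B}
\begin{proof}
Let $c\in D$ come from $a\in H^1(B,\Gamma_\Q)$. The image $\psi$ of $a$ in $\Sha$ is torsion. It lies in $\Sha^0$, because $\Gamma_\Q\to\cA$ factors through $\fa$. By Lemma \ref{lem generic fiber} the generic fiber of $X^\psi$ has class $[X_K]+c$. This gives (1).

For $\xi\in\Xi$ the class $\xi|_{\ell^\circ}$ is parabolic and $\pi_1(U)$-invariant. By Proposition \ref{prop divisible} it is an element of $(P/M)^W$. Using the exact sequence
\[
P^W\to(P/M)^W\to H^1(W,M)
\]
we obtain a homomorphism $\delta\colon\Xi\to H^1(W,M)$. Since $W$ is finite, the target is a finite group killed by $|W|$.

Suppose that $\delta(\xi)=0$. By Proposition \ref{prop finite} there is a class $\alpha\in H$ such that $\xi-\bar\kappa(\alpha)$ vanishes on $\ell^\circ$. Restriction from $B^\circ$ to $\ell^\circ$ is injective on $H^1$ of any local system, because $\pi_1(\ell^\circ)\to\pi_1(B^\circ)$ is surjective. Hence $\xi=\bar\kappa(\alpha)$, and $\Theta(\xi)\in D$ by Lemma \ref{lem kappa}.

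By Lemma \ref{lem Xi} it follows that $\Sha(A)/D$ is a subquotient of $H^1(W,M)$. In particular $D$ is the maximal divisible subgroup of $\Sha(A)$. Theorem \ref{thm count} bounds $r=\rk M$, and this gives (2).
\end{proof}

\subsection{Twists of order prime to \texorpdfstring{$|W|$}{|W|}}

\subsubsection{}\label{birational} Birational projective hyperk\"ahler manifolds are deformation equivalent \cite[Theorem 4.6]{Huy}. Let $X$ be projective, and let $X'\to B$ be a Lagrangian fibration on a projective hyperk\"ahler manifold whose generic fiber is an $A$-torsor. If $[X'_K]-[X_K]\in D$, then $X'$ is birational to $X^\psi$ for a torsion class $\psi\in\Sha^0$. Hence $X'$ is deformation equivalent to $X$.

\subsubsection{Proof of Theorem \ref{thm A}.}\label{proof A}
\begin{proof}
We start with (2). By Theorem \ref{thm kos}(1) and Hensel's lemma, both $[X_K]$ and $[X'_K]$ lie in $\Sha(A)$. An element of prime order $p$ in $GL_r(\Z)$ has all primitive $p$-th roots of unity among its eigenvalues, so $p\le r+1\le11n+16$. Thus $N$ is prime to $|W|$. The image of $[X'_K]-[X_K]$ in $\Sha(A)/D$ is killed by both numbers, so it is zero. We conclude by \ref{birational}.

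Now consider (1). By Theorem \ref{thm twists} we may twist both $X$ and $X^\phi$ by a class in $\Sha^0$ and assume that $X$ is projective. Since $\Sha^0$ is divisible, we may also change $\phi$ by an element of $\Sha^0$ and assume that $N\phi=0$. Then $\phi$ lifts to $H^1(B,\cA[N])$. By Lemma \ref{lem generic fiber}, part (2) applies to $X'=X^\phi$.
\end{proof}

By Minkowski's theorem \cite[Theorem 1]{Serre}, the order of $W$ divides
\[
m_n=\prod_pp^{\,a_p},\qquad a_p=\sum_{k\ge0}\Big\lfloor\frac{11n+15}{p^k(p-1)}\Big\rfloor .
\]
This yields a statement about twists of every finite order.

\begin{corollary}
Let $X\to B$ be a Lagrangian fibration on a hyperk\"ahler manifold of dimension $2n$.
\begin{enumerate}
\item For every $\phi\in\Sha'$ the twist $X^{m_n\phi}$ is deformation equivalent to $X$.
\item For some $\psi\in\Sha^0$ the twist $X^\psi$ is projective and the class of its generic fiber is killed by $m_n$.
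\end{enumerate}
\end{corollary}
\begin{proof}
As above, we may assume that $X$ is projective and that $\phi$ comes from $\xi\in H^1(B,\Gamma_\Q/\Gamma)$. Then $\Theta(m_n\xi)\in m_n\Sha(A)\subset D$, and (1) follows from Lemma \ref{lem generic fiber} and \ref{birational}. For (2), note that $m_n[X_K]\in D$. As $D$ is divisible, there is $c\in D$ with $m_n([X_K]+c)=0$. Now apply Theorem \ref{thm B}(1).
\end{proof}

\begin{remark}\label{rem OG10}
Let $(S,L)$ be a very general polarized K3 surface of degree two. The moduli space of semistable sheaves with Mukai vector $(0,2L,1)$ is a manifold of $K3^{[5]}$-type. The one with Mukai vector $(0,2L,2)$ has a symplectic resolution of OG10-type. Both manifolds are fibered over $|2L|=\PP^5$; see \cite{dCRS}. Their generic fibers are $\operatorname{Pic}^5$ and $\operatorname{Pic}^6$ of the generic curve. The difference of the two classes is $[\operatorname{Pic}^1]$, which is killed by $4$ because $L$ has degree $4$ on the curve. However, the second Betti numbers are $23$ and $24$. So Theorem \ref{thm A}(2) fails at the prime $2$. A proof of Sacc\`a's conjecture at all primes will have to use that the two fibrations are isomorphic locally on $B$, which our argument does not.
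\end{remark}

\section{Topology of torsion twists}\label{sec top}

\subsection{A common homotopy quotient}

When $N\phi=0$, the manifolds $X$ and $X^\phi$ differ by gluing maps of order dividing $N$. They therefore have a common homotopy quotient by the groups of such maps. Passing to this quotient does not change homology once $N$ is inverted. For a manifold $Y$ we write $S(Y)$ for its simplicial set of smooth singular simplices.

\subsubsection{Proof of Theorem \ref{thm C}.}\label{proof C}
\begin{proof}
{\bf Step 1.} Assume that $N\phi=0$ and put $R=\Z[1/N]$. Lift $\phi$ to $H^1(B,\cA[N])$. On a sufficiently fine finite cover $\{U_i\}$ this class is represented by a cocycle $\phi_{ij}=\exp(v_{ij}/N)$ with $v_{ij}\in\Gamma(U_i\cap U_j)$. For a nonempty set of indices $I$ let $U_I=\bigcap_{i\in I}U_i$, and let $X_I$ and $X^\phi_I$ be its preimages in $X$ and $X^\phi$. Put
\[
G_I=\exp\big(\tfrac1N\Gamma(U_I)\big),\qquad F_I=\{(g_i)_{i\in I}\mid g_i\in G_I,\ g_j-g_i=\phi_{ij}\}.
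\]
Then $G_I$ is an abelian group killed by $N$, and $F_I$ is a $G_I$-torsor. For $I\subset I'$ there is a restriction map $G_I\to G_{I'}$. There is also a compatible map $F_I\to F_{I'}$, because a restricted tuple extends uniquely to the new indices.

Let $I\subset J$. The group $G_I$ acts on $X_J$ by maps homotopic to the identity. These maps preserve $\sigma$. Indeed, let $v$ be a section of $\Gamma$ and write $\iota_v\sigma=\pi^*\beta$ over the smooth locus of $\pi$. Then $\exp(tv)^*\sigma=\sigma+t\pi^*d\beta$, and setting $t=1$ gives $d\beta=0$. We also have identifications of contracted products
\[
X_J\times^{G_I}G_I=X_J,\qquad X_J\times^{G_I}F_I=X_J^\phi .
\]
The second one sends $(x,(g_i))$ to the point which equals $g_ix$ in the $i$-th chart.

\medskip
{\bf Step 2.} Let $E_I$ be the simplicial set whose $k$-simplices are all $(k+1)$-tuples of elements of $G_I\sqcup F_I$. It is contractible, and $G_I$ acts freely on it. Put $Y_{I,J}=S(X_J)\times^{G_I}E_I$. The inclusions of the discrete sets $G_I$ and $F_I$ into $E_I$ induce maps
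\begin{equation}\label{eq cospan}
S(X_J)\to Y_{I,J}\leftarrow S(X_J^\phi).
\end{equation}
Each of them is the inclusion of a fiber of the bundle $Y_{I,J}\to E_I/G_I$, whose base is a $K(G_I,1)$. The group $G_I$ acts trivially on $H_*(X_J,R)$. It is a directed union of finite groups of order invertible in $R$, so it has no higher homology with coefficients in an $R$-module. By the spectral sequence of the bundle, both maps in (\ref{eq cospan}) are isomorphisms on homology with coefficients in $R$.

\medskip
{\bf Step 3.} Order the pairs $I\subset J$ by declaring $(I,J)\le(I',J')$ when $I\subset I'\subset J'\subset J$. The diagram (\ref{eq cospan}) is functorial on this poset. Taking homotopy colimits \cite[Chapter XII]{BK}, we get $R$-homology isomorphisms
\[
\hocolim S(X_J)\to Y\leftarrow\hocolim S(X_J^\phi),\qquad Y=\hocolim Y_{I,J}.
\]
The left term is weakly equivalent to $X$. To see this, map it to the simplicial set of simplices contained in some $X_i$, which has the homotopy type of $X$. For such a simplex let $J_0$ be the set of all $i$ such that $X_i$ contains it. The fiber over this simplex is the nerve of the poset of pairs with $J\subset J_0$. That poset is contractible because of the natural relations $(I,J)\ge(I,J_0)\le(J_0,J_0)$. In the same way the right term is weakly equivalent to $X^\phi$. We obtain ring isomorphisms
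\begin{equation}\label{eq rings}
H^*(X,R)\simeq H^*(Y,R)\simeq H^*(X^\phi,R).
\end{equation}
Both $X$ and $X^\phi$ are simply connected, so their localizations at $R$ are homotopy equivalent \cite[Chapters I and V]{BK}.

\medskip
{\bf Step 4.} A $2$-simplex of $Y$ determines a smooth $2$-simplex of some $X_J$, up to the action of $G_I$. Since $\sigma$ is closed and $G_I$-invariant, integrating $\sigma$ defines a class in $H^2(Y,\CC)$. It pulls back to $[\sigma]$ on $X$. On $X^\phi$ it pulls back to the class of the symplectic form $\sigma_\phi$ glued from the forms $\sigma|_{X_i}$. So (\ref{eq rings}) matches the real and imaginary parts of $[\sigma]$ with those of $[\sigma_\phi]$.

On a hyperk\"ahler manifold, let $L$ be the Lefschetz operator of $\operatorname{Re}\sigma$ and $\Lambda'$ the dual Lefschetz operator of $\operatorname{Im}\sigma$. Up to a universal sign, $[L,\Lambda']$ acts on $H^{p,q}$ as $\sqrt{-1}\,(p-q)$ \cite{Verbitsky}. Both operators are determined by the graded ring and the two classes. Hence (\ref{eq rings}) preserves the Hodge decompositions. This proves (1).

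\medskip
{\bf Step 5.} Let $\phi\in\Sha'$. Changing $\phi$ by an element of $\Sha^0$ does not change the diffeomorphism type of $X^\phi$, so we may assume that $\phi$ is torsion. Write $\phi=\phi_1+\phi_2$, where all prime factors of the order of $\phi_1$ are at most $11n+16$ and those of the order of $\phi_2$ are larger. By Theorem \ref{thm A} applied to $X^{\phi_1}$, the manifolds $X^\phi$ and $X^{\phi_1}$ are diffeomorphic. By Step 3, $X^{\phi_1}$ and $X$ are homotopy equivalent after inverting the order of $\phi_1$. This proves (2).
\end{proof}

\end{document}
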